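# Gauge-invariant renormalization group flows of the N-component Abelian Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renormalization group flows of an $N$-component complex scalar coupled to electrodynamics are derived in $2<d<4$ dimensions with a cutoff that acts only on neutral fields. Both Ward-Takahashi identities hold at every scale, and no gauge parameter appears. The flows of the full scalar potential and of the charge are obtained in closed form, exactly through next-to-leading order in $1/N$. In a quartic truncation we prove that an infrared stable charged fixed point exists for every $N$ in $d=3$, with the exact $1/N$ term of $\nu$. Without that truncation we classify the regular charged fixed points at large $N$. The tricritical one has a stable vacuum precisely for $d>3-c/N$, with $c=6-\pi^2/2+64/\pi^2-512/\pi^4\simeq2.294$.

## I. Introduction

Whether scalar electrodynamics has a critical point in three dimensions is an old question. Gauge fluctuations can make the transition discontinuous [1], and near $d=4$ charged fixed points require $N\ge183$ [2]. Duality nevertheless implies a continuous transition for $N=1$ [3]. For $N\ge2$, resummed four-loop series put the threshold at $N_c=12(4)$ [4], and simulations put it at about 7 to 9 [5].

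The functional renormalization group (FRG) works directly in $d=3$. Early background field studies found a critical charged fixed point for all $N$ [6]. Fejős and Hatsuda [7] obtained analytically a critical fixed point $C_+$ and a tricritical one $C_-$ for all $N$. Their result needs three assumptions:

- a regulator attached to field-dependent eigenmodes;
- the gauge $\xi=2/(4-d)$;
- the identity $Z_e=Z_\phi$, imposed by hand although their flow violates it in that gauge.

Recently Fejős and Yabunaka [8] pointed out that such a regulator invalidates the flow equation. With a standard regulator and a full potential, still imposing $Z_e=Z_\phi$, they found $C_+$ in $d=3$ for $N\gtrsim1.5$, but $C_-$ only for $1.5\lesssim N\lesssim9.5$. They left the multicritical structure at large $N$ open.

In this paper we construct a flow that needs none of the three assumptions and is exact through next-to-leading order (NLO) in $1/N$. It gives two results on fixed points. First, the existence of $C_+$ for all $N$ is proved in a quartic truncation. Second, the regular fixed points at large $N$ are determined for the full potential, including the exact boundary of $C_-$ in the $(d,N)$ plane. The second result is controlled by the $1/N$ expansion. The first, like that of [7], is a statement about a truncation, and we do not obtain a better value of $N_c$.

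Several ingredients are known. Preserving Ward-Takahashi identities (WTIs) by cutting off only the exchanged bosons is an idea of Schütz, Bartosch and Kopietz [9], and shell integration goes back to [10]. The $1/N$ exponents of $C_+$ [2,11,12], those of $C_-$ without the sextic coupling [13], and the sextic $\beta$ function in exactly three dimensions [14] are also known. Here they follow from one pair of equations and serve as checks.

Section II introduces the model and the cutoff. In Sec. III we derive the flows, discuss the regulator and find the fixed points. Section IV compares with earlier results, and Sec. V concludes.

## II. Model and method

### A. N-component Abelian Higgs model

We consider the Euclidean action
$$S=\int_x\Big[\frac{F^2}{4e^2}+|D_i\phi|^2+U(\rho)\Big],\qquad \rho=\phi^{\dagger a}\phi^a, \tag{1}$$
with $D_i=\partial_i-iA_i$ and $F^2=F_{ij}F_{ij}$. The model of [7] has $U=m^2\rho+\lambda\rho^2/6$. We introduce two neutral fields through
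$$U(\rho)\to U(\chi)+\sigma(\rho-\chi), \tag{2}$$
where $\sigma$ is integrated along the imaginary direction. The equations of motion include
$$\chi=\rho,\qquad \sigma=U'(\chi),\qquad D^2\phi=\sigma\phi. \tag{3}$$

The large-$N$ limit is taken with $\rho/N$, $U/N$ and $Ne^2$ fixed. We write $\epsilon=4-d$, which need not be small. The massless bubble is $B(p)=b\,p^{d-4}$, and our expansion parameter is $\tau$:
$$b=\frac{\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2}{(4\pi)^{d/2}\,\Gamma(d-2)},\qquad \Omega_d=\frac{2}{(4\pi)^{d/2}\Gamma(\frac d2)},\qquad \tau=\frac{\Omega_d}{Nb}. \tag{4}$$
In $d=3$ one has $b=1/8$ and $\tau=4/(\pi^2N)$. For $d\to4$, $\tau\to\epsilon/N$.

### B. Ward-Takahashi identities

We restrict $\chi$, $\sigma$ and the transverse part of $A_i$ to momenta $|p|<k$. The charged field has no cutoff, and its loops are dimensionally regularized. The flowing action $S_k$ is the local action that, with this restriction, reproduces the correlation functions at scales far below $k$.

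This cutoff is the sharp limit of a regulator term quadratic in $\chi$, $\sigma$ and $F_{ij}$, all of which are gauge invariant. The modified WTI of [7] differs from the ordinary one only through the gauge variation of the regulator term, which now vanishes.

Therefore $S_k$ is gauge invariant apart from the unrenormalized gauge fixing term. No photon mass or longitudinal term is generated, and $Z_e=Z_\phi$, for all $k$, $d$ and $\xi$. The longitudinal photon belongs to no shell, so $\xi$ never enters the flow.

## III. Renormalization group analysis

### A. Flow equations

Let $t=\ln(\Lambda/k)$. Non-Gaussian vertices of the shell modes are suppressed by powers of $N^{-1/2}$. At NLO, removing a shell therefore adds to the Lagrangian
$$\delta\mathcal L=\tfrac12\Omega_dk^d\,dt\,\Big[\ln(1+U''K_\rho)+\mathrm{tr}_T\ln\Big(\frac{k^2}{e^2}+K_A\Big)\Big], \tag{5}$$
averaged over the direction of $p$, with $|p|=k$. The first logarithm is the determinant of the $(\chi,\sigma)$ block. Here $K_\rho$ is the connected product $\rho\rho$ and $K_A$ is the polarization operator, both for $N$ scalars moving in the slow fields. The $\sigma$–$A$ mixing is odd under charge conjugation and does not affect the potential. It is included in Appendix A.

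Since $p$ is hard, the kernels can be expanded in local operators, and at large $N$ products of these singlet operators factorize. For constant $\sigma$ and $F=0$ there are two contributions. We set $\mu=\sigma/p^2$.

*Both scalar propagators hard.* The massive bubble obeys the integration-by-parts identity
$$(p^2+4\sigma)\,\partial_\sigma B_\sigma=2(d-3)B_\sigma+2\,\partial_\sigma\!\int_q\frac1{q^2+\sigma}. \tag{6}$$
The tadpole is nonanalytic in $\sigma$ and belongs to $\langle\rho\rangle$. The coefficient of the unit operator thus solves the homogeneous equation, and equals $NB(p)(1+4\mu)^{(d-3)/2}$.

*One propagator hard.* By (3), the soft fields are superpositions of waves with $P^2=-\sigma$. They contribute $\rho\sum_\pm(p^2\pm2p\cdot P)^{-1}$. Traceless powers of $P$ represent bilinears of nonzero spin. The scalar part is the average over the direction of $P$, namely $2\rho f(\mu)/p^2$, where
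$$f(\mu)=\Big\langle\frac1{1+4\mu\cos^2\theta}\Big\rangle={}_2F_1\big(1,\tfrac12;\tfrac d2;-4\mu\big)=1-\frac{4\mu}{d}+\frac{48\mu^2}{d(d+2)}-\dots \tag{7}$$

Together,
$$K_\rho=NB(p)(1+4\mu)^{(d-3)/2}+\frac{2\rho f(\mu)}{p^2}. \tag{8}$$
As a check, in $d=3$ one has $f=\arctan(2\sqrt\mu)/(2\sqrt\mu)$. Inserting $\langle\rho\rangle=-N\sqrt\sigma/4\pi$ into (8) gives the full bubble, $N\arctan(p/2\sqrt\sigma)/(4\pi p)$.

The soft part of the photon kernel is
$$\rho\Big[2\delta_{ij}-\sum_\pm\frac{(2P\pm p)_i(2P\pm p)_j}{p^2\pm2p\cdot P}\Big],$$
which is transverse. We take its trace using $(2P\pm p)^2=2(p^2\pm2p\cdot P)-(p^2+4\sigma)$. The same algebra applies inside the loop, so
$$\mathrm{tr}\,K_A=(p^2+4\sigma)K_\rho+2(d-2)\rho. \tag{9}$$

Now $\delta\mathcal L$ is a function of $\rho$ and $\sigma$ of order $N^0$. A field redefinition lets us use (3) in it, with an error of relative order $1/N^2$. This turns it into a change of $U$. No wave function factor appears, because $D^2\phi=\sigma\phi$ has already been used. In the variables
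$$x=\frac{2\rho}{Nb\,k^{d-2}},\qquad v=\frac{2U}{Nb\,k^d},\qquad y=\frac{(d-1)k^{\epsilon}}{Nb\,e^2}, \tag{10}$$
we have $\mu=v'(x)$, and the flow of the potential is
$$\partial_tv=d\,v-(d-2)\,x\,v'+\tau L, \tag{11a}$$
$$L=\ln(1+2v''X)+(d-1)\ln Y, \tag{11b}$$
$$X=(1+4v')^{(d-3)/2}+xf(v'),\qquad Y=y+(1+4v')X+(d-2)x. \tag{11c}$$

On the critical surface, the curve $\mu=v'(x)$ passes within $O(\tau)$ of the origin. There we define
$$g=2v'',\qquad u=\frac{g}{1+g},\qquad w=\frac1{1+y}. \tag{12}$$
Appendix A gives the flow of the charge:
$$\partial_ty=-\epsilon y+\tau\,\frac{(d-1)\epsilon}{d}\Big\{(d-1)(d-3)(d+4)\,w+\epsilon u\,[2(d-1)w-d+3]\Big\}. \tag{13}$$
The dimensionless screened charge is $(d-1)w/(Nb)$. Neutral fixed points have $w=0$, and charged ones have $y=O(\tau)$.

When $v''$ diverges with $N$, one must integrate out $\chi$ exactly and use $W(\mu)=v-\mu x$, with $x=-W'$. The $\chi$ determinant $\ln 2v''$ is then part of $W$, and
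$$\partial_tW=d\,W-2\mu W'+\tau\big[\ln(X-W''/2)+(d-1)\ln Y\big]. \tag{14}$$

It remains to show that the discarded operators do not matter. They contain extra derivatives, bilinears of nonzero spin, or $F^2$ times other fields, and they are generated at order $\tau$. They return to $v$ or $y$ only through a second shell integral, since purely soft massless loops are scaleless. Their effect is thus $O(\tau^2)$, unless they are marginal at $N=\infty$ or degenerate with an operator whose exponent is sought.

At $N=\infty$, $F_{ij}$ has dimension 2, a bilinear of spin $j$ has dimension $d-2+j$, and the current is eliminated by Maxwell's equation. This gives two cases.

- Near $v=0$, where $\rho$ has dimension $d-2$, the lowest discarded scalar is $(\partial\rho)^2$. Its dimension is $2d-2>d$.
- Near $W=0$, where $\sigma$ has dimension 2, every discarded scalar has dimension at least $\min(2d,6)>4$.

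Hence (11), (13) and (14) are exact at NLO for all relevant and marginal couplings, and for both correction exponents at $W=0$.

### B. Role of the regulator

Let the step be replaced by any profile that equals one for $p\ll k$ and vanishes for $p\gg k$, possibly with different profiles for the different neutral fields. The two schemes differ only in their treatment of modes with $p\sim k$. By the expansion above, the contribution of these modes is local, gauge invariant and of order $\tau$.

A change of regulator is therefore a redefinition of the couplings by $O(\tau)$ terms. It changes neither the exponents at order $\tau$ nor the leading $\beta$ function of a marginal coupling. All results of Sec. III C other than the shapes of the potentials at finite $k$ are thus regulator independent.

### C. Fixed points at large N

At $\tau=0$ a charged fixed point has $y=0$, and (11a) gives $2\mu\,dx=(d-2)\,x\,d\mu$. The curves that solve this equation and are analytic at the origin are:

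- $x=0$;
- $\mu=0$;
- $\mu=hx^{n-1}$, which requires $d=2n/(n-1)$ with integer $n\ge3$.

We call a fixed point regular if it tends to one of these curves. Solutions with boundary layers, known in the O($N$) model [15], are not considered. The flow at $\tau=0$ is linear in $v$ or $W$, so the shifts of nondegenerate eigenvalues are diagonal matrix elements of $\tau L$.

*The critical fixed point.* For $W=O(\tau)$, the bracket in (14) equals $\frac12(d-2)(d+1)\ln(1+4\mu)$. Hence, up to a constant,
$$W_*=\frac{\tau}{2}(d-2)(d+1)\sum_{n\ge1}\frac{(-4\mu)^n}{n(d-2n)}. \tag{15}$$
This is $C_+$, and it exists for all $2<d<4$. Its only relevant perturbation is $\delta W=\mu$, which changes the bracket by
$$-f\,(1+4\mu)^{(3-d)/2}-(d-1)\big[(1+4\mu)f+d-2\big](1+4\mu)^{(1-d)/2}.$$
The term linear in $\mu$ gives
$$1/\nu=d-2+2\tau\,d(d-1)(d-2). \tag{16}$$

*The multicritical branch.* For $v=O(\tau)$ we have $L=(d-1)\ln[1+(d-1)x]$. If $a=d/(d-2)$ is not an integer, the solution is
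$$v_*=\tau\sum_{n\ge1}\frac{(-1)^n(d-1)^{n+1}x^n}{n\,[d-n(d-2)]}. \tag{17}$$
The diagonal part of the linearized flow comes from
$$\partial_\mu L=2(d-1)^2\,\frac{1+2x/d}{1+(d-1)x}.$$
The eigenvalue belonging to $x^n$ is therefore
$$\theta_n=d-n\Big[d-2+\frac{2\tau}{d}(d-1)^2(d-2)(d+1)\Big], \tag{18}$$
and there are $\lfloor a\rfloor$ relevant directions.

To test the vacuum, note that states with $\sigma>0$ have a positive energy of order $N\sigma^{d/2}$. Stability is thus decided in the Higgs direction, $\sigma=0$. There the remaining modes, $p=zk<k$, add
$$\tau(d-1)\int_0^1dz\,z^{d-1}\ln[1+(d-1)xz^{2-d}]$$
to the potential. Equation (17) is the analytic continuation of the same integral over $z>1$. The sum is a Mellin integral,
$$v_{\rm eff}=\frac{\pi\tau(d-1)}{d\,\sin\pi a}\,[(d-1)x]^a. \tag{19}$$

*At fixed generic $d$ and large $N$ there are thus exactly two regular charged fixed points. The multicritical one has a stable vacuum if and only if its number of relevant directions is even.*

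For $3<d<4$ it is the tricritical point $C_-$. For $8/3<d<3$ it has three relevant directions and an unstable vacuum. For $5/2<d<8/3$ it has four, and the vacuum is stable again.

*The neighborhood of three dimensions.* The pole of (17) at $d=3$ is resolved by fixing $\alpha=(d-3)/(8\tau)$, a scaling used for the O($N$) model in [15]. For $v=hx^3/3+O(\tau)$,
$$1+2v''X=1+4hx+4hx^2+O(x^4),\qquad Y=1+2x+4hx^2+\tfrac83hx^3+O(x^4).$$
The $x^3$ term of (11a) then gives
$$\partial_th=16\tau\,\big[4h^3-3h^2-(2+\alpha)h+1\big]. \tag{20}$$
Fixed points lie on the curve
$$\alpha(h)=4h^2-3h-2+\frac1h, \tag{21}$$
and their sextic eigenvalue is $16\tau h\,\alpha'(h)$.

The leading-order energy density is [14,16]
$$\frac{N\sigma^{3/2}}{12\pi}+\frac{256h}{3N^2}\Big(|\phi|^2-\frac{N\sqrt\sigma}{4\pi}\Big)^3 .$$
It is positive away from the origin if and only if $0<h<\pi^2/16$.

The function $h^2\alpha'=8h^3-3h^2-1$ is negative up to its positive zero $h_f\simeq0.661$, which exceeds $\pi^2/16\simeq0.617$. In the stability window, $\alpha(h)$ therefore decreases monotonically from $+\infty$ to $\alpha(\pi^2/16)$, and the sextic coupling is irrelevant. As $\alpha\to\infty$, this solution joins (17).

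*Consequently there is exactly one regular tricritical charged fixed point with a stable vacuum if*
$$d>3-\frac cN+O(N^{-2}),\qquad c=6-\frac{\pi^2}{2}+\frac{64}{\pi^2}-\frac{512}{\pi^4}\simeq2.294, \tag{22}$$
*and none below this line.*

On the line, $C_-$ acquires a flat direction. Just below it, at $h=h_f$ and $d\simeq3-2.34/N$, it annihilates with a fixed point that has three relevant directions. The negative root of (20) continues into the unstable branch of $8/3<d<3$.

The sextic coupling also enters the tricritical exponents. The perturbation $\delta v=x^2$ changes $L$ by $4X/(1+4hxX)+4x\,\partial_\mu Y/Y$, up to $O(x^3)$. Its $x^2$ term, together with the analogous term for $\delta v=x$, gives
$$\theta_1=2-\frac{32}{3}\tau,\qquad \theta_2=4-d+\tau\Big(64h^2-32h-\frac{64}{3}\Big). \tag{23}$$
In $d=3$, $C_-$ has $h=(\sqrt{17}-1)/8$. The dimension of the quartic operator and the crossover exponent are then
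$$\Delta_{\rho^2}=2+\frac{8(9\sqrt{17}-1)}{3\pi^2N},\qquad \frac{\theta_2}{\theta_1}=\frac12-\frac{12(\sqrt{17}-1)}{\pi^2N}. \tag{24}$$
The value $\Delta_{\rho^2}=2+256/(3\pi^2N)$ of [13] is (23) at $h=0$, which is not a fixed point.

### D. Fixed points for arbitrary N

We now set $d=3$ and treat the flow at finite $\tau$ as a truncation, in the manner of [6,7]. The potential is quartic, $v=\text{const}+g(x-x_0)^2/4$, expanded around its running minimum. As in [7], the charge runs through the scalar bubble alone. Two derivatives of (11a) give
$$\partial_tx_0=x_0-\frac{2\tau}{g}L'(x_0),\qquad \partial_tg=g+2\tau L''(x_0),\qquad \partial_ty=-y. \tag{25}$$

*For every real $N>0$, the system (25) has exactly one charged fixed point with $x_0>0$ and $g>0$. It has exactly one relevant direction, and*
$$1/\nu=1+\frac{48}{\pi^2N}+O(N^{-2}). \tag{26}$$

The proof is in Appendix B. The main conclusion of [7], an infrared stable charged fixed point for all $N$, thus holds with a field-independent regulator, in every gauge, and with both WTIs satisfied. The quartic truncation cannot describe $C_-$ in $d=3$, which needs the sextic coupling of (20).

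## IV. Comparison with earlier results

### A. Known limits

For $v=gx^2/4$, the expansions through $x^2$ are
$$X=1+[1+(d-3)g]\,x+\Big[\frac{(d-3)(d-5)g^2}{2}-\frac{2g}{d}\Big]x^2,$$
$$Y=1+y+(d-1)(1+g)\,x+(d-1)\Big[\frac{(d-3)g^2}{2}+\frac{2g}{d}\Big]x^2.$$
Inserting them into $\partial_tg=\epsilon g+2\tau L''(0)$ gives
$$\begin{aligned}\partial_tu=\epsilon u(1-u)+\tau\Big\{&2(d-3)(d-5)u^3-\frac8du^2(1-u)-2u^2(1-\epsilon u)^2\\&+2(d-1)^2wu\Big[(d-3)u+\frac4d(1-u)\Big]-2(d-1)^3w^2\Big\}.\end{aligned} \tag{27}$$

For $d\to4$, we have $u=N\bar\lambda/(24\pi^2\epsilon)$ and $w=N\bar e^2/(24\pi^2\epsilon)$, where $\bar\lambda$ and $\bar e^2$ are the dimensionless running couplings. Equations (27) and (13) become
$$\partial_tu=\epsilon\Big[u-\frac{(N+4)u^2-18uw+54w^2}{N}\Big],\qquad \partial_tw=\epsilon w(1-w)-\frac{18\epsilon^2w^3}{N}.$$
These are the one-loop flow of $\lambda$ and the two-loop flow of $e^2$ [2,4]. In particular, $N_c\to182.95$.

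At $C_+$, the stability matrix in the variables $(1/g,y)$ is $-\epsilon+\tau M$, where
$$M=\begin{pmatrix}2(d-1)^2(2d-3)&-2(d-1)^2(d+1)\\ -(d^2-1)\epsilon^2/d&-(d-1)^2(d^2-d-4)\epsilon/d\end{pmatrix}. \tag{28}$$
In $d=3$ the correction exponents are $\omega_\pm=1-32(4\pm\sqrt{37})/(3\pi^2N)$, as in [12,13]. Equation (16) agrees with [2,11]. At $\alpha=0$, Eq. (20) is the $\beta$ function of [14], whose coupling is $256h/3$.

The earlier FRG flows miss these limits. The flow of [7] gives correction exponents $1-20/N$ and $1$, instead of $1-10.90/N$ and $1+2.25/N$. In [8], $C_-$ disappears slightly above $d=3$ at large $N$. Equation (22) shows that the true boundary lies below $d=3$, so the loss of $C_-$ for all $N\gtrsim9.5$ found there is an effect of the truncation.

### B. Small N

The proof of Sec. III D does not settle the physical question at small $N$. To see why, project the same flow at the origin instead of at the minimum. With $d=3$ and $w=1$, the fixed point condition from (27) is
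$$\frac1\tau=\frac{16}{u(1-u)}-\frac{32}{3}+\frac83u+2u(1-u). \tag{29}$$
On $0<u<1$ the right-hand side exceeds $160/3$, and at $u=1/2$ it equals $331/6$. This projection therefore has a threshold between $N=21.6$ and $N=22.4$, whereas (25) has none.

Both projections describe $C_+$ correctly at NLO, so their disagreement comes from higher orders in $1/N$. Exact WTIs and NLO accuracy together are thus not enough to fix $N_c$. Simulations lie between the two answers, with first order transitions for $2\le N<N_c$ [5].

## V. Conclusions

Cutting off only the neutral fields removes the conflict between the two WTIs found in [7]. The resulting flows (11) and (13) are explicit and exact at NLO in $1/N$ throughout $2<d<4$.

Their quartic truncation has a unique infrared stable charged fixed point for every $N$ in $d=3$, with the correct $1/N$ term of $\nu$. At large $N$ they determine the regular multicritical fixed points and the stability of their vacua. They also give the boundary (22) of the tricritical point and its exponents (24), which to our knowledge are new.

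A controlled value of $N_c$ in three dimensions remains open. It would require at least the next order in $\tau$, where the discarded operators start to contribute.

## Appendix A: Flow of the charge

Take a constant $F_{ij}$ and $\sigma=\rho=0$. The scalar propagator is a straight Wilson line times a function $G(r)$. On $G$, the covariant derivative acts as $\partial_i+ia_i$, with $a_i=F_{ij}r_j/2$. For $r\neq0$ one has $\partial^2G=a^2G$.

Only $F^2$ survives the angular average, so we may replace $a^2\to F^2r^2/(4d)$. With $G_0\propto r^{2-d}$ the free propagator,
$$G=G_0\Big[1+\frac{F^2r^4}{16d(6-d)}\Big].$$
Solutions regular at $r=0$ belong to expectation values of bilinears and are not included.

For the current $J_i=-i[\phi^\dagger D_i\phi-(D_i\phi)^\dagger\phi]$, Wick's theorem gives the coefficients of the unit operator:
$$\rho\rho=NG^2,\qquad \rho J_i=-2Na_iG^2,$$
$$J_iJ_i=N\big[2(\partial G)^2-2G\partial^2G-4a^2G^2\big]=N\big[\partial^2(G^2)-8a^2G^2\big].$$

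Fourier transforms follow by differentiating $G_0^2\to B(p)$:
$$r_iG_0^2\to\pm i\epsilon\frac{p_iB}{p^2},\qquad r^2G_0^2\to\frac{2\epsilon(d-3)B}{p^2},\qquad r^4G_0^2\to-\frac{4\epsilon^2(d-3)(6-d)B}{p^4}.$$
Since $K_A$ is minus the transform of $J_iJ_j$, the terms of order $F^2$ are
$$\delta K_\rho=-\frac{N\epsilon^2(d-3)BF^2}{2d\,p^4},\qquad \mathrm{tr}\,\delta K_A=\frac{N\epsilon(d-3)(d+4)BF^2}{2d\,p^2},\qquad |K_{\rho J}|^2=\frac{N^2\epsilon^2B^2F^2}{d\,p^2}.$$

The shell propagators are $D_\sigma=u/(NB)$ and $D_A=(d-1)w/(Nk^2B)$. The shell contributes
$$\delta\mathcal L=\tfrac12\Omega_dk^d\,dt\,\big[D_\sigma\,\delta K_\rho+D_A\,\mathrm{tr}\,\delta K_A+D_\sigma D_A|K_{\rho J}|^2\big].$$
The last term is positive because $\sigma$ fluctuates in the imaginary direction. Setting $\delta\mathcal L=F^2\,\delta(1/e^2)/4$ and using (10) gives (13).

## Appendix B: Fixed point for arbitrary N

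In (25), a charged fixed point has $y=0$, and the charge decouples with eigenvalue $-1$. We write $x$ for $x_0$ and use the variables $x$ and $s=gx$. Define
$$\frac1\zeta=1+\frac1s+\frac1x,\qquad q=\frac{2x}{1+2x},\qquad \kappa=q+s\Big(2-\frac{4q}{3}\Big),$$
$$Q_1=1-\frac{2s}{3},\qquad Q_2=1-2s+\frac{8s^2}{5}.$$

At a distance $\delta$ from the minimum, through order $\delta^2$,
$$1+gX=1+g+s+gQ_1\delta+g^2\big(\tfrac45s-\tfrac23\big)\delta^2,$$
$$Y=1+2x+\big(2+2g+\tfrac43s\big)\delta+g\big(\tfrac43-\tfrac8{15}s\big)\delta^2 .$$
It follows that $\ell\equiv xL'=\zeta Q_1+2\kappa>0$, and that $\Phi\equiv xL'+x^2L''=\Phi_\sigma+\Phi_A$ with
$$\Phi_\sigma=\zeta Q_2-\zeta^2Q_1^2,\qquad \Phi_A=2\kappa(1-\kappa)+\tfrac8{15}qs(5-2s).$$
With $T=sx/(2\ell)$, the flow becomes
$$\partial_t\ln x=1-\frac\tau T,\qquad \partial_t\ln s=2\Big(1-\frac\tau T\Big)+\frac{\tau\Phi}{\ell T}. \tag{B1}$$
Fixed points solve $\Phi=0$ and $T=\tau$.

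We shall use $0<q<1$, $\zeta\le q$, $\zeta\le s/(1+s)$ and $Q_2\ge3/8$. We also use $sQ_1^2\le2/9$ for $s\le1$.

**(i) $\Phi>0$ for $s\le1/2$.** The function $\Phi_A$ is concave in $q$. Its values at $q=0$ and $q=1$ are $4s(1-2s)\ge0$ and $4s/3-88s^2/45>0$. Moreover, $\Phi_\sigma\ge\zeta(3/8-2/9)>0$.

**(ii) $\Phi<0$ for $s\ge1$.** Here $\kappa\ge1+2s/3$ and $\Phi_\sigma\le qQ_2$. Hence
$$\Phi\le q\Big(1+\frac{2s}{3}+\frac{8s^2}{15}\Big)-\frac{4s}{3}-\frac{8s^2}{9}\le1-\frac{2s}{3}-\frac{16s^2}{45}<0.$$

**(iii) $\partial_s\Phi\le-2/15$ for $1/2\le s\le1$.** Put $\eta=s-1/2$. Then
$$\partial_s\Phi_A=-4+\frac{16q^2}{9}+\frac{8q}{5}-\eta\Big[4\Big(2-\frac{4q}{3}\Big)^2+\frac{32q}{15}\Big]\le-\frac{28}{45}-\frac{16\eta}{9}.$$
On this interval $\zeta\le1/2$, $\zeta/s\le2/3$, $Q_1\le2/3$ and $Q_2\le3/5$. Therefore
$$\partial_s\Phi_\sigma=(Q_2-2\zeta Q_1^2)\frac{\zeta^2}{s^2}+\zeta\,\frac{16\eta-2}{5}+\frac43\zeta^2Q_1\le\frac{22}{45}+\frac{8\eta}{5}.$$
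Adding the two bounds proves the claim.

By (i)–(iii), the set $\Phi=0$ is a single smooth curve $s(x)\in(1/2,1)$, defined for all $x>0$. From here on $s$ lies in this interval, so $1\le\kappa\le2$ and $2\le\ell\le5$.

**(iv) $x\partial_x\Phi\ge-1/90$.** We have
$$x\partial_x\Phi=(Q_2-2\zeta Q_1^2)\frac{\zeta^2}{x}+q(1-q)\Big[\frac8{15}s(5-2s)-2(2\kappa-1)\Big(1-\frac{4s}{3}\Big)\Big].$$
The first term is positive, since $3/8>8/27$. The square bracket is positive for $s\ge3/4$. For $s\le3/4$ we have $\kappa\le1+2s/3$, so the bracket is at least $-2+8s/3+112s^2/45\ge-2/45$. Finally, $q(1-q)\le1/4$.

**(v) Bounds on $T$.** Since $\zeta\le x$,
$$x\partial_x\ell=Q_1\frac{\zeta^2}{x}+2q(1-q)\Big(1-\frac{4s}{3}\Big)\le\frac12,$$
and thus $x\partial_x\ln T\ge3/4$. Furthermore $\partial_s\ell>0$, and
$$\ell-s\partial_s\ell=2q+\zeta(1-Q_1\zeta/s)>0.$$
Hence $0<s\partial_s\ln T<1$.

Combining (iii)–(v),
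$$\mathcal D\equiv(x\partial_x\ln T)(-s\partial_s\Phi)+(s\partial_s\ln T)(x\partial_x\Phi)\ge\frac1{20}-\frac1{90}>0.$$
Along the curve, $d\ln T/d\ln x=\mathcal D/(-s\partial_s\Phi)>0$. Since $s$ and $\ell$ are bounded above and below, $T$ increases from $0$ to $\infty$. So $T=\tau$ has exactly one solution for each $\tau>0$.

At that solution, the stability matrix of (B1) has determinant $-\mathcal D/\ell<0$. It therefore has one positive and one negative eigenvalue.

For small $\tau$, $s=1/2+O(\tau)$ and $x=8\tau+O(\tau^2)$. The stability matrix is
$$\begin{pmatrix}1-x+O(x^2)&\tfrac52x+O(x^2)\\ 2+O(x)&-1+O(x)\end{pmatrix}.$$
Its positive eigenvalue is $1+3x/2+O(x^2)=1+12\tau+O(\tau^2)$, which is (26). ∎
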